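\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{dfn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

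\title{Bourbaki-Cauchy trees and the Samuel realcompactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize, in ZFC, the metric spaces whose Samuel and Hewitt realcompactifications coincide. They are the Bourbaki-complete spaces for which an ordinal index, defined by trees of points, does not have Ulam-measurable cardinality. This extends the Kat\v{e}tov-Shirota type theorem of Garrido and Mero\~no to metric spaces of any size, and solves the metric case of the final problem of Mero\~no's thesis. If the uniformity has a star-finite base, the condition says that the space is complete and omits one explicit ultrametric space. In particular, the two realcompactifications of the Baire space $D^\omega$ differ exactly when $|D|$ is Ulam-measurable.

An equivalent criterion, the factorization of continuous functions through Bourbaki-complete spaces of non-measurable cardinal, makes sense for all uniform spaces. If measurable cardinals exist, it is valid in that generality if and only if the first of them is strongly compact. For an explicit space of uniform weight $\omega_1$, the answer to the problem depends on the model of set theory.
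\end{abstract}

\section*{Introduction}

Let $U(X)$ be the set of real-valued uniformly continuous functions on a non-empty Hausdorff uniform space $X$. The closure $H(X)$ of $X$ in $\R^{U(X)}$ is its \emph{Samuel realcompactification}, written $H(U_\mu(X))$ in \cite{Me}. We call a set \emph{small} if its cardinal is not Ulam-measurable, and we write $\m$ for the least Ulam-measurable cardinal. If $\m$ does not exist, every set is small, and conditions that forbid objects built on $\m$ are void.

\subsection*{The Kat\v{e}tov-Shirota type theorem and the problem of extending it}

The result which ties together the thesis \cite{Me} is the following.

\begin{thm}[Kat\v{e}tov-Shirota type theorem]
A uniform space $X$ satisfies $H(X)=X$ if and only if it is Bourbaki-complete and all its uniform partitions are small.
\end{thm}

It was proved in \cite{GM17} for metric spaces and in \cite{GM18,Hu} for uniform spaces. A version in terms of star-finite covers goes back to Reynolds and Rice \cite{RR}. The last section of \cite{Me} asks for the form of this theorem without any restriction on cardinals: \emph{when is $H(X)$ equivalent to the Hewitt realcompactification $\upsilon X$?} It also asks when $H(X)=K(X)$, where $K(X)$ is the $G_\delta$-closure of $X$ in its Samuel compactification. For metric spaces $K(X)=\upsilon X$, so the two questions agree.

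In \cite{Me}, Bourbaki-completeness is shown to be necessary for metric spaces, and a sufficient condition is stated in terms of chainable components. In \cite{Me19}, Mero\~no proved that $H(D^\lambda)\neq K(D^\lambda)$ if $\lambda$ is infinite and $D$ is a uniformly discrete space of $\omega_1$-strongly compact cardinal. This leaves open the cardinals from $\m$ up to the first $\omega_1$-strongly compact one. The behaviour of $H$ and $K$ on products of two spaces is studied in \cite{GM25}.

\subsection*{The solution for metric spaces}

For a set $E$ of ordinals, let $\Delta(E)$ be the set of finite strictly decreasing sequences in $E$, including the empty one. We write $|s|$ for the length of $s$, and $s|n$ for its first $n$ entries, with $s|n=s$ if $|s|\le n$. The distance between $s\ne t$ is $2^{-n}$, where $n$ is least with $s|n\ne t|n$. In a metric space, $B^m(x,\varepsilon)$ is the set of points joined to $x$ by a chain of at most $m$ steps, each shorter than $\varepsilon$.

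\begin{dfn}
A \emph{tree of rank} $\alpha$ in a metric space $(X,d)$ is a family $(x_s)_{s\in\Delta(\alpha)}$ of points of $X$.
\begin{itemize}
\item It is \emph{Bourbaki-Cauchy} if for every $\varepsilon>0$ there are $n,m\in\omega$ such that $x_s\in B^m(x_{s|n},\varepsilon)$ for all $s$.
\item It \emph{clusters} if $\bigcap_n\cl\{x_s:|s|\ge n\}\neq\emptyset$.
\item It is \emph{separated} if for every $n$ there is $\delta>0$ such that $d(x_s,x_t)\ge\delta$ whenever $s|n\ne t|n$.
\end{itemize}
\end{dfn}

A metric space is Bourbaki-complete exactly when, for some ordinal $\alpha$, all its Bourbaki-Cauchy trees of rank $\alpha$ cluster (Lemma \ref{index}). The least such $\alpha$ is the \emph{Bourbaki index} $b(X)$. By a \emph{selector} we mean a set which meets each member of some uniform partition in at most one point.

\begin{thm}[Theorem \ref{main}]
For a metric space $X$ the following statements are equivalent:
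\begin{enumerate}
\item $H(X)=\upsilon X$;
\item $X$ is Bourbaki-complete and $b(X)$ is small;
\item $X$ is Bourbaki-complete and has no separated Bourbaki-Cauchy tree of rank $\m$;
\item every point of $H(X)$ is adherent to a selector;
\item every $f\in C(X)$ factors continuously through a uniformly continuous map into a small Bourbaki-complete metric space.
\end{enumerate}
\end{thm}

If the uniformity has a star-finite base, this says that $X$ is complete and contains no uniform copy of $\Delta(\m)$ (Corollary \ref{starfinite}). We also decide when $H=K$ for an arbitrary product of metric spaces (Corollary \ref{products}). Thus ``$\omega_1$-strongly compact'' in \cite{Me19} can be replaced by ``Ulam-measurable'', which is optimal. The space $\Delta(\m)$ shows, moreover, that the sufficient condition in \cite[Theorem 3.2.12]{Me} has to be amended (Example \ref{delta} and Corollary \ref{amended}).

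\subsection*{Uniform spaces}

Statement 5, without the word ``metric'', implies $H(X)=\upsilon X$ for every uniform space. We determine when the converse is true.

\begin{thm}[Corollary \ref{uniform} and Theorem \ref{omegaone}]
The factorization criterion characterizes $H(X)=\upsilon X$ among all uniform spaces if and only if $\m$ does not exist or is strongly compact. Moreover, one can define from $\m$ a Bourbaki-complete space $X$, with a base of $\omega_1$ uniform partitions, such that $H(X)=\upsilon X$ in Kunen's model $L[U]$, while $H(X)\neq\upsilon X$ if $\m$ is strongly compact.
\end{thm}

So the equivalence of 1 and 5 cannot be extended even to uniform weight $\omega_1$ without further axioms. We give no criterion for arbitrary uniform spaces when $\m$ exists and is not strongly compact.

Several tools come from elsewhere. The chain metrics are those of Hejcman \cite{He} and of \cite{GM17}, and the target space $\R^\omega\times D^\omega$ is the universal space of \cite{Me}. Sections 2 and 3 rest on the idea of a tower of measures on a tree, and on the ill-founded tower carried by decreasing sequences of ordinals. Both are familiar in descriptive set theory (see \cite{MS}), as is the use of ranks of trees as indices. Section 4 uses an ultrafilter argument of the kind applied to Lindel\"of spaces by Bagaria and Magidor \cite{BM}, and Kurepa's tree of chains \cite{Kur}.

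\section{Preliminaries on measures, realcompactifications and chains}

\subsection{Small sets and measures}

A \emph{measure} is a countably complete ultrafilter, principal or not. We use two groups of standard facts \cite[Chapter 10]{Je}.

\begin{itemize}
\item[(M1)] Unions and products of small families of small sets are small. In particular, $\R$ is small and $\m$ is regular. A measure is closed under intersections of small families, and every map into a small set is constant on some member of the measure.
\item[(M2)] (Rowbottom) If $\m$ exists, it carries a non-principal measure $\cN$ with the following property. For every map $c$ from $\Delta(\m)$ into a small set there is $E\in\cN$ such that, for $s\in\Delta(E)$, the value $c(s)$ depends only on $|s|$.
\end{itemize}

Any normal measure satisfies (M2), and we fix one.

\subsection{Basic facts about the Samuel realcompactification}

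For $g\in U(X)$, let $\hat g$ be its continuous extension to $H(X)$. Call an ultrafilter $\cF$ on $X$ \emph{real} if every $g\in U(X)$ is bounded on some member of $\cF$. These are exactly the ultrafilters that converge in $H(X)$. For a disjoint family $\cP$ put
$$\cF/\cP=\{\cB\subset\cP:\textstyle\bigcup\cB\in\cF\}.$$
If $\cF$ is real and $\cP$ is a uniform partition, then $\cF/\cP$ is a measure, because every map $\cP\to\omega$ defines a member of $U(X)$.

Uniformly continuous maps $X\to Y$ extend to continuous maps $H(X)\to H(Y)$. We regard $C(H(X))$ as a subalgebra of $C(X)$, so that $H(X)=\upsilon X$ means $C(H(X))=C(X)$. Besides the Kat\v{e}tov-Shirota type theorem, we take the following facts from \cite{Me}.
\begin{itemize}
\item $H(X)=K(X)$ if and only if $1/g\in C(H(X))$ for every non-vanishing $g\in U(X)$. If $X$ is metric, then $K(X)=\upsilon X$.
\item Bourbaki-completeness passes to products and closed subspaces. It implies completeness, and the converse holds when the uniformity has a star-finite base.
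\item A metric space is Bourbaki-complete if and only if all its Bourbaki-Cauchy sequences cluster.
\end{itemize}

The \emph{test families} of a function $f:X\to\R$ are the family $\{\{|f|\ge n\}:n\in\omega\}$ and the pairs $\{\{f\le q\},\{f\ge r\}\}$, for rationals $q<r$. For a map $h:X\to Z$ into a topological space and a family $\cE$ of subsets of $X$, put $\ad(h,\cE)=\bigcap_{E\in\cE}\cl_Z h(E)$. For embeddings, the next lemma is Blair's extension theorem, as used in \cite{GM17}.

\begin{lemma}\label{ext}
There is a continuous $\phi:\cl_Zh(X)\to\R$ with $f=\phi\circ h$ if and only if $\ad(h,\cE)=\emptyset$ for every test family $\cE$ of $f$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, assume that $h(X)$ is dense and fix $z\in Z$. The sets $f(h^{-1}(V))$, with $V$ an open neighborhood of $z$, form a filter base in $[-\infty,\infty]$. The first test family prevents it from clustering at $\pm\infty$, and the other ones prevent it from having two cluster points. Hence it converges to a real number $\phi(z)$. Clearly $\phi\circ h=f$. Since $\phi(V)\subset\cl f(h^{-1}(V))$ for every open $V$, the function $\phi$ is continuous.
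\end{proof}

For $\cA\subset U(X)$, let $e_\cA:X\to\R^\cA$ be the evaluation map and $H_\cA$ the closure of its image. We say that $\cA$ \emph{determines} $f$ if $f=\phi\circ e_\cA$ for some $\phi\in C(H_\cA)$. A \emph{small factorization} of $f$ is an expression $f=\phi\circ h$, where $h:X\to Y$ is uniformly continuous, $Y$ is a small Bourbaki-complete uniform space and $\phi\in C(Y)$.

\begin{lemma}\label{factor}
A function $f$ has a small factorization if and only if it is determined by a small family $\cA\subset U(X)$. In that case $f\in C(H(X))$.
\end{lemma}

\begin{proof}
If $\cA$ is small, then $H_\cA$ is small and Bourbaki-complete. Conversely, given a small factorization, put $\cA=\{u\circ h:u\in U(Y)\}$. The map $z\mapsto(z(u\circ h))_{u\in U(Y)}$ sends $H_\cA$ continuously into $H(Y)=Y$, and sends $e_\cA(x)$ to $h(x)$. So $\cA$ determines $f$. For the last assertion, project $H(X)$ into $H_\cA$.
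\end{proof}

\subsection{Chains in metric spaces}

Let $(X,d)$ be a metric space. The properties that we study are uniform invariants, so we assume $d<1$. Let $\cP_k$ be the partition of $X$ into $2^{-k}$-chainable components, and let $P_k(x)$ be the member containing $x$. Then $\cP_0=\{X\}$, and every uniform partition is refined by some $\cP_k$.

Let $d_k(x,y)\in[0,\infty]$ be the infimum of $\sum_i d(u_{i-1},u_i)$ over the $2^{-k}$-chains $(u_i)$ from $x$ to $y$. It satisfies the triangle inequality, it increases with $k$, and it equals $d(x,y)$ if $d(x,y)<2^{-k}$. If $y\in B^m(x,2^{-k})$, then $d_k(x,y)\le m2^{-k}$. Conversely, for a positive integer $M$,
$$d_k(x,y)<M\ \Longrightarrow\ y\in B^{2^{k+1}M}(x,2^{-k}).$$
Indeed, in a chain of total length less than $M$ with as few steps as possible, any two consecutive steps add up to at least $2^{-k}$. Therefore a sequence is Bourbaki-Cauchy if and only if, for each $k$, some tail of it has finite $d_k$-diameter. Also, for every $g\in U(X)$ there is $k$ such that, for all positive integers $M$,
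\begin{equation}\label{growth}
d_k(x,y)<M\ \Longrightarrow\ |g(x)-g(y)|\le 2^{k+1}M.
\end{equation}

Choose a base point in each member of $\cP_k$, and let $\ell_k(x)$ be the $d_k$-distance from $x$ to the base point of $P_k(x)$. Then $\ell_k\in U(X)$, and $d_k(x,y)\le\ell_k(x)+\ell_k(y)$ whenever $P_k(x)=P_k(y)$.

\begin{lemma}\label{closure}
Let $X$ be a metric space.
\begin{enumerate}
\item A point $p\in H(X)$ is adherent to a non-empty set $A\subset X$ if and only if the extension of $d(\cdot,A)$ vanishes at $p$.
\item If the sets $E_j\subset X$, $j\in\omega$, are non-empty and $F_n=\{x:d(x,E_j)\le2^{-n}\text{ for all }j\le n\}$, then $\bigcap_j\cl_{H(X)}E_j=\bigcap_n\cl_{H(X)}F_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Necessity in 1 follows from continuity. Suppose that the extension vanishes at $p$, and let $g_1,\dots,g_r\in U(X)$ and $\eta>0$. Choose $\delta>0$ such that $d(x,y)<\delta$ implies $|g_i(x)-g_i(y)|<\eta$ for all $i$. There is $x\in X$ with $d(x,A)<\delta$ and $|g_i(x)-\hat g_i(p)|<\eta$ for all $i$. So some $a\in A$ satisfies $|g_i(a)-\hat g_i(p)|<2\eta$ for all $i$.

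In 2, both sides equal the set where the extensions of all the functions $d(\cdot,E_j)$ vanish.
\end{proof}

\section{Bourbaki-Cauchy trees}

\subsection{The Bourbaki index}

Throughout Sections 2 and 3, $X$ is a metric space unless otherwise stated. A tree $(x_s)$ in $X$ is Bourbaki-Cauchy if and only if there are positive integers $n_k,M_k$ such that
$$d_k(x_s,x_{s|n_k})<M_k\quad\text{for all $s$ and $k$}.$$
We call $(n_k,M_k)_{k\in\omega}$ a \emph{modulus} of the tree. If $(y_n)$ is a Bourbaki-Cauchy sequence, then $x_s=y_{|s|}$ defines a Bourbaki-Cauchy tree of any prescribed rank. A uniform embedding of $\Delta(\alpha)$ is a separated Bourbaki-Cauchy tree.

\emph{A separated tree never clusters.} Otherwise there would be a convergent sequence $(x_{s_j})$ with $|s_j|\ge j$. For each $n$, the sequence $(s_j|n)_j$ would be eventually constant, and this would give an infinite decreasing sequence of ordinals. For the same reason, every Cauchy sequence in the ultrametric space $\Delta(\alpha)$ is eventually constant. Hence $\Delta(\alpha)$ is Bourbaki-complete.

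\begin{lemma}\label{index}
Let $\lambda\ge|X|$ be an infinite cardinal. Every Bourbaki-Cauchy tree $(x_s)$ of rank $\lambda^+$ contains a Bourbaki-Cauchy sequence $(x_{s_n})$ with $|s_n|=n$. Consequently, $X$ is Bourbaki-complete if and only if, for some ordinal $\alpha$, every Bourbaki-Cauchy tree of rank $\alpha$ clusters.
\end{lemma}

\begin{proof}
Call $(y_0,\dots,y_n)$ \emph{good} if for every $\xi<\lambda^+$ there is $s$ of length $n$, with all entries above $\xi$, such that $x_{s|j}=y_j$ for $j\le n$. The sequence $(x_\emptyset)$ is good. Given a good sequence and $\xi<\lambda^+$, take a witness with entries above $\xi+1$, and append $\xi+1$ to obtain $t_\xi$. Some point $y_{n+1}$ equals $x_{t_\xi}$ for unboundedly many $\xi$, and then $(y_0,\dots,y_{n+1})$ is good. The resulting infinite sequence satisfies $d_k(y_n,y_{n_k})<M_k$ for $n\ge n_k$, so it is Bourbaki-Cauchy.

A cluster point of this sequence is a cluster point of the tree. This proves one implication of the last assertion, and the trees $x_s=y_{|s|}$ give the other.
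\end{proof}

\begin{lemma}\label{glue}
Suppose that $\m$ exists, and that $(x^\alpha_s)$ is a Bourbaki-Cauchy tree of rank $\alpha$ for each $\alpha<\m$. Then there are ordinals $\beta(\xi)$, with $\xi<\beta(\xi)<\m$, such that
$$y_\emptyset=x^0_\emptyset,\qquad y_s=x_s^{\beta(s(0))}\quad(s\neq\emptyset)$$
is a Bourbaki-Cauchy tree of rank $\m$.
\end{lemma}

\begin{proof}
There are only $2^\omega$ moduli, so one of them serves for unboundedly many $\alpha<\m$. Choose the ordinals $\beta(\xi)$ among these. Since $n_k\ge1$, the same modulus serves for $(y_s)$.
\end{proof}

\begin{lemma}\label{point}
Let $(y_s)$ be a Bourbaki-Cauchy tree of rank $\m$. Then some point of $H(X)$ is adherent to all the sets
$$G(E,n)=\{y_s:s\in\Delta(E),\ |s|\ge n\},\qquad E\in\cN,\ n\in\omega.$$
\end{lemma}

\begin{proof}
These sets form a filter base. Given $g\in U(X)$, take $k$ as in \eqref{growth}. By (M2) there is $E\in\cN$ such that $g(y_s)$ has the same value for all $s\in\Delta(E)$ of length $n_k$. Then $g$ is bounded on $G(E,n_k)$. So every ultrafilter containing the filter base is real.
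\end{proof}

\subsection{The functions that extend to the Samuel realcompactification}

\begin{theorem}\label{core}
Let $F_0\supset F_1\supset\cdots$ be subsets of a metric space $X$. The following statements are equivalent:
\begin{enumerate}
\item $\bigcap_n\cl_{H(X)}F_n\ne\emptyset$;
\item $\bigcap_n\cl_Yh(F_n)\ne\emptyset$ for every uniformly continuous map $h$ from $X$ into a small Bourbaki-complete metric space $Y$;
\item for every small ordinal $\alpha$ there is a Bourbaki-Cauchy tree $(x_s)$ of rank $\alpha$ with $x_s\in F_{|s|}$ for all $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ The map $h$ extends to a continuous map from $H(X)$ into $H(Y)=Y$.

\smallskip
$(2)\Rightarrow(3)$ Suppose that 3 fails for a small ordinal $\alpha$. For $a\in\omega^\omega$ put
$$F^a_n=\{x\in F_n:\ell_k(x)<a_k\text{ for all }k\le n\},\qquad
T^a=\{(n,P):P\in\cP_n,\ P\cap F^a_n\ne\emptyset\}.$$
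Say that $(n+1,Q)$ is a successor of $(n,P)$ if $Q\subset P$. By recursion on $\xi$, let $T^a_\xi$ consist of the members of $T^a$ that have a successor in $T^a_\eta$ for each $\eta<\xi$.

We claim that $(0,X)\notin T^a_\alpha$. Otherwise, starting with $P_\emptyset=X$, we could choose sets $P_s$, $s\in\Delta(\alpha)$, such that $(|s|+1,P_{s^\frown\eta})$ is a successor of $(|s|,P_s)$ lying in $T^a_\eta$. Pick $x_s\in P_s\cap F^a_{|s|}$. If $|s|\ge k$, then $x_s$ and $x_{s|k}$ belong to $P_{s|k}\cap F^a_k$, so $d_k(x_s,x_{s|k})<2a_k$. Thus $(x_s)$ is Bourbaki-Cauchy, contrary to the choice of $\alpha$.

Let $r^a_n(x)$ be the least $\xi\le\alpha$ with $(n,P_n(x))\notin T^a_\xi$, or $\alpha+1$ if there is none. The claim gives $r^a_0\le\alpha$, and the definition of the sets $T^a_\xi$ gives
\begin{equation}\label{descent}
x\in F^a_n\ \text{ and }\ r^a_n(x)\le\alpha\quad\Longrightarrow\quad r^a_{n+1}(x)<r^a_n(x).
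\end{equation}
Give the small set $D=(\alpha+2)^{\omega^\omega}$ the discrete metric. The map $r_n=(r^a_n)_a:X\to D$ is constant on the members of $\cP_n$. Hence
$$h=\big((\ell_n)_n,(r_n)_n\big):X\to\R^\omega\times D^\omega$$
is a uniformly continuous map into a small Bourbaki-complete metric space.

By 2, some point $((u_n)_n,(w_n)_n)$ is adherent to every $h(F_n)$. Choose $a\in\omega^\omega$ with $a_k>u_k$ for all $k$. For each $n$ there is $x\in F^a_n$ with $r_n(x)=w_n$ and $r_{n+1}(x)=w_{n+1}$. Now \eqref{descent} yields $\alpha\ge w_0(a)>w_1(a)>\cdots$, which is impossible.

\smallskip
$(3)\Rightarrow(1)$ If $\m$ exists, Lemma \ref{glue} gives a Bourbaki-Cauchy tree of rank $\m$ with $y_s\in F_{|s|}$, and we apply Lemma \ref{point}. Otherwise all ordinals are small, and Lemma \ref{index} gives a Bourbaki-Cauchy sequence with $y_n\in F_n$. By \eqref{growth}, every ultrafilter containing its tails is real.
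\end{proof}

We can now describe the algebra $C(H(X))$ of any metric space. Such a description is asked for in the Introduction of \cite{Me}.

\begin{theorem}\label{algebra}
Let $X$ be a metric space and $f\in C(X)$. Then $f\in C(H(X))$ if and only if $f$ has a small factorization. In that case the intermediate space can be taken to be metric.
\end{theorem}

\begin{proof}
One implication is in Lemma \ref{factor}. Let $f\in C(H(X))$. It suffices to find, for each test family $\cE$ of $f$, a uniformly continuous map $h_\cE$ into a small Bourbaki-complete metric space with $\ad(h_\cE,\cE)=\emptyset$. Lemma \ref{ext} then applies to the diagonal product of these countably many maps, and the closure of its image is the required space.

If $\emptyset\in\cE$, a constant map will do. Otherwise write $\cE=\{E_j:j\in\omega\}$, and define $F_n$ as in Lemma \ref{closure}. By Lemmas \ref{ext} and \ref{closure}, $\bigcap_n\cl_{H(X)}F_n=\emptyset$. So Theorem \ref{core} gives a uniformly continuous $h:X\to Y$, with $Y$ a small Bourbaki-complete metric space and $\bigcap_n\cl h(F_n)=\emptyset$. Put
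$$h_\cE=\big(h,(d(\cdot,E_j))_j\big):X\to Y\times\R^\omega.$$
If $(y,v)\in\ad(h_\cE,\cE)$, then $v=0$. As $(y,0)$ is adherent to $h_\cE(X)$, it follows that $y\in\cl h(F_n)$ for all $n$, a contradiction.
\end{proof}

\section{Relating the two realcompactifications of a metric space}

\subsection{A dichotomy for real ultrafilters}

\begin{definition}
Let $k<n$. A real ultrafilter $\cF$ \emph{splits between $k$ and $n$} if for every $A\in\cF$ there is $P\in\cP_k$ such that $A\cap P$ meets at least two members of $\cP_n$. It is \emph{stable} if there is $k$ such that it does not split between $k$ and $n$ for any $n>k$.
\end{definition}

\begin{lemma}\label{many}
Suppose that $\cF$ splits between $k$ and $n$. Let $\cB\in\cF/\cP_n$, and let $\lambda$ be a small cardinal. Then the set of those $P\in\cP_k$ that contain more than $\lambda$ members of $\cB$ belongs to $\cF/\cP_k$.
\end{lemma}

\begin{proof}
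Otherwise we can shrink $\cB$, within $\cF/\cP_n$, so that each $P\in\cP_k$ contains at most $\lambda$ of its members. Take a map $\cB\to\lambda$ which is injective on the members contained in any given $P$. It is constant on some $\cB'\in\cF/\cP_n$. The set $A=\bigcup\cB'$ shows that $\cF$ does not split between $k$ and $n$.
\end{proof}

\begin{lemma}\label{select}
Let $\cF$ be real, $k\in\omega$, $\varepsilon>0$, and $A_j\in\cF$ for $j\in\omega$. Suppose that, for each $P\in\cP_k$, some $A_j\cap P$ is a finite union of sets of diameter at most $\varepsilon$. Then there is $A\in\cF$ with $\diam(A\cap P)\le\varepsilon$ for all $P\in\cP_k$.
\end{lemma}

\begin{proof}
The index $j$ and the number $N$ of sets can be taken constant for $P$ in some $\cB\in\cF/\cP_k$. Write $A_j\cap P=S^P_1\cup\dots\cup S^P_N$ for $P\in\cB$. One of the $N$ sets $\bigcup_{P\in\cB}S_i^P$ belongs to $\cF$.
\end{proof}

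\begin{lemma}\label{stable}
If $X$ is Bourbaki-complete, the limit in $H(X)$ of a stable real ultrafilter $\cF$ is adherent to a selector.
\end{lemma}

\begin{proof}
Let $k$ witness stability. Choose decreasing sets $A_n\in\cF$, $n>k$, such that $\ell_n$ is bounded on $A_n$ and, for each $P\in\cP_k$, the set $A_n\cap P$ lies in one member of $\cP_n$. Then $A_n\cap P$ has finite $d_n$-diameter.

Fix $P\in\cP_k$ and $\varepsilon>0$. If no $A_n\cap P$ were a finite union of sets of diameter at most $\varepsilon$, we could pick $y_n\in A_n\cap P$ at mutual distances greater than $\varepsilon/2$. This would be a Bourbaki-Cauchy sequence without cluster points. Hence Lemma \ref{select} applies, and gives decreasing sets $C_j\in\cF$ with $\diam(C_j\cap P)\le2^{-j}$ for all $P\in\cP_k$.

The family $\cB$ of those $P\in\cP_k$ that meet every $C_j$ belongs to the measure $\cF/\cP_k$. For $P\in\cB$, completeness gives a point $z_P\in\bigcap_j\cl(C_j\cap P)\subset P$. The set $Z=\{z_P:P\in\cB\}$ is a selector, and $d(\cdot,Z)\le2^{-j}$ on $C_j\cap\bigcup\cB\in\cF$. Now apply Lemma \ref{closure}.
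\end{proof}

\begin{lemma}\label{unstable}
Suppose that some real ultrafilter $\cF$ on $X$ is not stable. Then $\m$ exists and $X$ has a separated Bourbaki-Cauchy tree of rank $\m$. If the uniformity has a star-finite base, then $X$ contains a uniform copy of $\Delta(\m)$.
\end{lemma}

\begin{proof}
Splitting between $k$ and $n$ persists when $n$ is increased. Choose $0=k_0<k_1<\cdots$ such that $\cF$ splits between $k_i$ and $k_{i+1}$ for all $i$. Put $\cQ_i=\cP_{k_i}$ and $\nu_i=\cF/\cQ_i$. Choose decreasing sets $A_i\in\cF$ such that $\ell_{k_i}$ is bounded on $A_i$. As $\cQ_0=\{X\}$, Lemma \ref{many} shows that no member of $\nu_1$ is small. In particular, $\m$ exists.

Define $\cS^\xi_i\subset\cQ_i$ by recursion on $\xi<\m$, for all $i$ at once. A set $P$ belongs to $\cS_i^\xi$ if it meets $A_i$ and contains pairwise distinct sets $Q_\eta\in\cS^\eta_{i+1}$, $\eta<\xi$. Then $\cS^\xi_i\in\nu_i$ for all $i$ and $\xi$. This is clear for $\xi=0$. For the inductive step, apply Lemma \ref{many} to $\lambda=|\xi|$ and $\cB=\bigcap_{\eta<\xi}\cS^\eta_{i+1}$, which belongs to $\nu_{i+1}$ by (M1).

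Since no $\cS^\xi_1$ is small, we can choose recursively pairwise distinct sets $P_{(\xi)}\in\cS^\xi_1$, $\xi<\m$. Put $P_\emptyset=X$. Continuing by the definition of the families $\cS^\xi_i$, we obtain $P_s\in\cQ_{|s|}$ for all $s\in\Delta(\m)$, such that:
\begin{itemize}
\item $P_s$ meets $A_{|s|}$;
\item $P_t\subset P_s$ if $t$ extends $s$;
\item $P_s\ne P_t$ if $s\ne t$ and $|s|=|t|$.
\end{itemize}
For $s=(\xi_0,\dots,\xi_{j-1})$ put $s^*=(\xi_0+1,\dots,\xi_{j-1}+1,0)$, and pick $x_s\in P_{s^*}\cap A_{|s|+1}$.

Suppose that $s|i\ne t|i$, and let $j\le i$ be least with $s|j\ne t|j$. Then $s^*|j$ and $t^*|j$ are distinct and have length $j$. So $x_s$ and $x_t$ lie in different members of $\cQ_j$, and $d(x_s,x_t)\ge2^{-k_i}$. Thus the tree is separated.

If $|s|\ge i$, both $x_s$ and $x_{s|i}$ belong to $A_i\cap P_{s^*|i}$. Hence $d_{k_i}(x_s,x_{s|i})\le2\sup_{A_i}\ell_{k_i}$, and the tree is Bourbaki-Cauchy.

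Finally, assume that the uniformity has a star-finite base. For $i\ge1$ take a star-finite uniform cover by sets of diameter at most $2^{-i}$. When choosing $k_i$, make it so large that the balls of radius $2^{-k_i}$ refine this cover. Then every set of finite $d_{k_i}$-diameter is covered by finitely many of its members. By Lemma \ref{select}, we can choose $A_i$ so that, in addition, $\diam(A_i\cap P)\le2^{-i}$ for all $P\in\cQ_i$. Now $d(x_s,x_{s|i})\le2^{-i}$ for all $s$, so $s\mapsto x_s$ is a uniform embedding.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{main}
For a metric space $X$ the following statements are equivalent:
\begin{enumerate}
\item $H(X)=\upsilon X$;
\item $X$ is Bourbaki-complete and $b(X)$ is small;
\item $X$ is Bourbaki-complete and has no separated Bourbaki-Cauchy tree of rank $\m$;
\item every point of $H(X)$ is adherent to a selector;
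\item every $f\in C(X)$ has a small factorization through a metric space.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Leftrightarrow(5)$ follows from Theorem \ref{algebra}, and $(3)\Rightarrow(4)$ from Lemmas \ref{stable} and \ref{unstable}.

\smallskip
$(2)\Rightarrow(1)$ Let $\{E_j:j\in\omega\}$ be a test family of some $f\in C(X)$, with non-empty members, and define $F_n$ as in Lemma \ref{closure}. The sets $E_j$ are closed and have empty intersection, so the same holds for the sets $F_n$. Hence there is no Bourbaki-Cauchy tree of rank $b(X)$ with $x_s\in F_{|s|}$. By Theorem \ref{core} and Lemma \ref{closure}, $\bigcap_j\cl_{H(X)}E_j=\emptyset$. By Lemma \ref{ext}, $f\in C(H(X))$.

\smallskip
$(1)\Rightarrow(3)$ If $(y_n)$ is a Bourbaki-Cauchy sequence without cluster points, put $F_n=\cl\{y_j:j\ge n\}$. If $(y_s)$ is a separated Bourbaki-Cauchy tree of rank $\m$, put $F_n=\cl\{y_s:|s|\ge n\}$. In both cases $\bigcap_nF_n=\emptyset$, and Theorem \ref{core} gives $p\in\bigcap_n\cl_{H(X)}F_n$. The function $g=\sum_n2^{-n}d(\cdot,F_n)$ is continuous and positive, and $g\le2^{-n}$ on $F_n$. So $1/g$ has no continuous extension to $p$.

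\smallskip
$(4)\Rightarrow(2)$ If $\m$ does not exist, every measure is principal, and so is every real ultrafilter that contains a selector. Then $H(X)=X$, so $X$ is Bourbaki-complete, and $b(X)$ is small.

Suppose now that $\m$ exists and that 2 fails. By Lemma \ref{index}, for each $\alpha<\m$ there is a Bourbaki-Cauchy tree $(x^\alpha_s)$ of rank $\alpha$ which does not cluster. Form $(y_s)$ as in Lemma \ref{glue}, and take $p$ as in Lemma \ref{point}. By 4, $p$ is adherent to a set $Z$ which meets each member of some $\cP_k$ at most once.

By (M2) there are $E\in\cN$ and numbers $\delta_j$ with $d(y_t,Z)=\delta_{|t|}$ for all $t\in\Delta(E)$. Since $p$ is adherent to $Z$ and to every $G(E,n)$, we have $\liminf_j\delta_j=0$. Choose $n\ge1$ with $P_k(y_t)=P_k(y_{t|n})$ for all $t$. Fix $s\in\Delta(E)$ of length $n$ whose last entry lies above infinitely many members of $E$. For each $j\ge n$, extend $s$ to some $t_j\in\Delta(E)$ of length $j$.

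All the points $y_{t_j}$ lie in $P=P_k(y_s)$, and every point outside $P$ is at distance at least $2^{-k}$ from them. It follows that $Z\cap P$ consists of one point $z$, and that $d(y_{t_j},z)=\delta_j$ whenever $\delta_j<2^{-k}$. But $y_{t_j}=x^\beta_{t_j}$ with $\beta=\beta(s(0))$. Hence the tree $(x^\beta_t)$ clusters at $z$, a contradiction.
\end{proof}

\begin{corollary}\label{starfinite}
Let $X$ be a metric space whose uniformity has a star-finite base. The following statements are equivalent:
\begin{enumerate}
\item $H(X)=\upsilon X$;
\item $X$ is complete and, for some small ordinal $\alpha$, contains no uniform copy of $\Delta(\alpha)$;
\item $X$ is complete and contains no uniform copy of $\Delta(\m)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $(1)\Rightarrow(2)$ take $\alpha=b(X)$. The implication $(2)\Rightarrow(3)$ is trivial. If 3 holds, $X$ is Bourbaki-complete and, by Lemma \ref{unstable}, all real ultrafilters are stable. Apply Lemma \ref{stable} and Theorem \ref{main}.
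\end{proof}

\subsection{Products and examples}

\begin{corollary}\label{products}
Let $X=\prod_{i\in I}X_i$ be any product of non-empty metric spaces. Then $H(X)=K(X)$ if and only if $H(X_i)=\upsilon X_i$ for every $i$ and all but finitely many factors are small. In particular, if $D$ is uniformly discrete and $\lambda$ is infinite, then $H(D^\lambda)=K(D^\lambda)$ if and only if $D$ is small.
\end{corollary}

\begin{proof}
Every $g\in U(X)$ depends on countably many coordinates, and every subproduct is a uniform retract of $X$. By the criterion involving the functions $1/g$, the equality $H=K$ holds for $X$ if and only if it holds for all its countable subproducts. So we may assume that $I$ is countable. Then $X$ is metrizable and $K(X)=\upsilon X$.

Suppose that $H(X)=\upsilon X$. The factors inherit this property, being uniform retracts. A metric space which is not small contains a uniformly discrete set of cardinal $\m$, because its cardinal is at most $\prod_n|N_n|$, where $N_n$ is a maximal $2^{-n}$-separated subset. If infinitely many factors were not small, $X$ would therefore contain a uniform copy of $\m^\omega$. But $s\mapsto{s^*}^\frown(0,0,\dots)$, with $s^*$ as in Lemma \ref{unstable}, embeds $\Delta(\m)$ uniformly in $\m^\omega$. This contradicts Theorem \ref{main}.

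Conversely, the product of the small factors is small and Bourbaki-complete, so it equals its Samuel realcompactification. It remains to check that statement 4 of Theorem \ref{main} passes to a product $Y_1\times Y_2$. The projections of a real ultrafilter $\cF$ on this product are real. So there are selectors $Z_i\subset Y_i$ such that $d(y_i,Z_i)\to0$ along $\cF$. Then the distance to the selector $Z_1\times Z_2$ tends to $0$ along $\cF$.
\end{proof}

For small $\alpha$, the space $\Delta(\alpha)$ is Samuel realcompact and has index greater than $\alpha$. So the bound on $b(X)$ in Theorem \ref{main} cannot be lowered. In the next two examples we assume that $\m$ exists.

\begin{example}\label{delta}
\emph{There exists a Bourbaki-complete ultrametric space $X$ such that all the members of $\cP_1$ are small and $H(X)\ne\upsilon X$.}
\end{example}

\begin{proof}[Construction]
Take $X=\Delta(\m)$. The members of $\cP_1$ are $\{\emptyset\}$ and the sets $\{s:s(0)=\xi\}\subset\Delta(\xi+1)$, for $\xi<\m$.
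\end{proof}

According to \cite[Theorem 3.2.12]{Me}, a Bourbaki-complete metric space satisfies $H(X)=\upsilon X$ if, for some $k$ and all $n>k$, each member of $\cP_k$ contains a small number of members of $\cP_n$. The example contradicts this. The difficulty lies in \cite[Lemma 3.2.11]{Me}: the supremum of $\m$ small cardinals need not be small. The statement becomes true when the bound does not depend on the component.

\begin{corollary}\label{amended}
Let $X$ be a Bourbaki-complete metric space. Suppose that there are $k\in\omega$ and a small cardinal $\lambda$ such that, for all $n>k$, each member of $\cP_k$ contains at most $\lambda$ members of $\cP_n$. Then $H(X)=\upsilon X$.
\end{corollary}

\begin{proof}
By Lemma \ref{many}, every real ultrafilter is stable. Apply Lemma \ref{stable} and Theorem \ref{main}.
\end{proof}

The star-finite base cannot be omitted in Corollary \ref{starfinite}, even for Bourbaki-complete spaces.

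\begin{example}
\emph{There exists a Bourbaki-complete metric space $X$ which contains no uniform copy of $\Delta(\m)$ and satisfies $H(X)\ne\upsilon X$.}
\end{example}

\begin{proof}[Construction]
Write $\Delta=\Delta(\m)$, and let $e_t$, $t\in\Delta$, be the unit vectors of $\ell_\infty(\Delta)$. Put
$$V_s=\Big\{e_s+\tfrac{j}{|s|+1}(e_t-e_s):\ t\supseteq s,\ j=0,\dots,|s|+1\Big\},\qquad X=\bigcup_{s\in\Delta}\{s\}\times V_s,$$
with the maximum metric of $\Delta\times\ell_\infty(\Delta)$. Each fiber $\{s\}\times V_s$ is uniformly discrete and lies at positive distance from its complement. The first coordinate of a Bourbaki-Cauchy sequence is eventually constant, and hence so is the sequence. Thus $X$ is Bourbaki-complete.

The points $x_t=(t,e_t)$ form a separated tree. If $|t|\ge n$ and $s=t|n$, there is a chain $(s,e_s),\dots,(s,e_t),(t,e_t)$ with $n+2$ steps of length at most $1/(n+1)$. So the tree is Bourbaki-Cauchy, and $H(X)\ne\upsilon X$.

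Let $A\subset X$ have diameter less than $1/2$, and let $(s,v)\in A$. Then $v(t)\ge1/2$ for some $t$. Every $(s',v')\in A$ satisfies $v'(t)>0$, which forces $s'\subseteq t$. So $A$ meets finitely many fibers and is uniformly discrete. On the other hand, the extensions of a sequence whose last entry is infinite form a subset of $\Delta$ which is not uniformly discrete, and such subsets have arbitrarily small diameter. Hence $\Delta$ does not embed uniformly in $X$.
\end{proof}

\section{The general case of uniform spaces}

\subsection{A family of discrete spaces}

\begin{definition}
A \emph{free system} on a set $S$ is a family $(\cD_i)_{i\in I}$, indexed by a directed set, such that:
\begin{itemize}
\item each $\cD_i$ consists of pairwise disjoint non-empty subsets of $S$;
\item if $j\ge i$, each member of $\cD_j$ is contained in a member of $\cD_i$;
\item no filter on $S$ contains a member of every $\cD_i$.
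\end{itemize}
A \emph{thread} is an ultrafilter $\cG$ on $S$ such that $\cG/\cD_i$ is a measure on $\cD_i$ for every $i$. In particular, $\bigcup\cD_i\in\cG$.
\end{definition}

The \emph{space of the system} is $X=S\times\omega$ with the following uniformity. Put $W_{i,n}=(\bigcup\cD_i)\times[n,\omega)$. Let $\cW_{i,n}$ be the partition of $X$ into the sets $D\times[n,\omega)$, $D\in\cD_i$, and the singletons outside $W_{i,n}$. We take these partitions as a base. Define $\theta:X\to\R$ by $\theta(s,k)=k+1$, and note that $1/\theta\in U(X)$.

\begin{lemma}\label{system}
The space $X$ of a free system is topologically discrete, uniformly 0-dimensional and Bourbaki-complete. If there is no thread, then $H(X)=\upsilon X$. If there is a thread, then $\theta\notin C(H(X))$, so $H(X)\ne K(X)$.
\end{lemma}

\begin{proof}
The singleton $\{(s,k)\}$ belongs to $\cW_{i,k+1}$, so $X$ is Hausdorff and discrete. A Cauchy filter must contain a singleton, since otherwise its projection to $S$ would contain a member of every $\cD_i$. So $X$ is complete. Having a base of partitions, it is Bourbaki-complete.

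Suppose that there is no thread. Let $f\in C(X)$, and let $p\in H(X)$ be the limit of a real ultrafilter $\cF$. If $\cF$ contained every $W_{i,0}$, its projection to $S$ would be a thread. So $A=X\setminus W_{i,0}\in\cF$ for some $i$. The characteristic function $\chi_A$ and the function $f\chi_A$ are uniformly continuous. The extension of $\chi_A$ equals $1$ on a clopen neighborhood of $p$, and on this neighborhood the extension of $f\chi_A$ extends $f$. By density, these local extensions agree where they overlap. Hence $f\in C(H(X))$.

Suppose that $\cG$ is a thread. Let $\cF$ be an ultrafilter containing the sets $G\times[n,\omega)$, for $G\in\cG$ and $n\in\omega$. Each $g\in U(X)$ is bounded on every member of some $\cW_{i,n}$. Since $\cG/\cD_i$ is a measure, one integer bounds $|g|$ on $D\times[n,\omega)$ for all $D$ in a member of $\cG/\cD_i$. So $\cF$ is real, while $\theta\to\infty$ along $\cF$.
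\end{proof}

A filter $\cG_0$ on $S$ with empty intersection gives the free system $\cD_G=\{\{s\}:s\in G\}$, $G\in\cG_0$. Its threads are the measures that contain $\cG_0$. We denote its space by $X(\cG_0)$. These spaces show that Corollary \ref{amended} fails for uniform spaces, even with $K(X)$ in place of $\upsilon X$.

\begin{example}
\emph{If $\m$ exists, there is a Bourbaki-complete uniform space $X$ which has a uniform partition into countable sets and satisfies $H(X)\ne K(X)$.}
\end{example}

\begin{proof}[Construction]
Take $X(\cN)$, with the partition into the sets $\{\xi\}\times\omega$.
\end{proof}

\subsection{Factorization and strong compactness}

An uncountable cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if every $\kappa$-complete filter, on any set, is contained in a measure \cite{BM}. By (M1), $\m$ has this property exactly when it is strongly compact.

\begin{theorem}\label{compact}
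For a regular uncountable cardinal $\kappa$ the following statements are equivalent:
\begin{enumerate}
\item $\kappa$ is $\omega_1$-strongly compact;
\item for every uniform space $X$, each $f\in C(H(X))$ is determined by some $\cA\subset U(X)$ with $|\cA|<\kappa$;
\item the same holds for every Bourbaki-complete uniformly 0-dimensional space $X$ with $H(X)=\upsilon X$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$ Let $J=\{\cA\subset U(X):|\cA|<\kappa\}$. By regularity, the sets $\{\cA\in J:\cA\supset\cA_0\}$, $\cA_0\in J$, generate a $\kappa$-complete filter. Extend it to a measure $\nu$.

Suppose that no $\cA\in J$ determines $f$. By Lemma \ref{ext}, for each $\cA\in J$ there are a test family $\cE_\cA$ and a point $z_\cA\in\ad(e_\cA,\cE_\cA)$. By (M1), $\cE_\cA$ equals a fixed family $\cE$ for $\nu$-almost all $\cA$. Likewise, for each $g\in U(X)$, the coordinate $z_\cA(g)$ is defined and equals a fixed number $z(g)$ for $\nu$-almost all $\cA$. On any finite set of coordinates, the point $z\in\R^{U(X)}$ agrees with some $z_\cA$ such that $\cE_\cA=\cE$. Hence $z\in\bigcap_{E\in\cE}\cl_{H(X)}E$, and $f\notin C(H(X))$.

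\smallskip
$(2)\Rightarrow(3)$ is trivial.

\smallskip
$(3)\Rightarrow(1)$ Suppose that a $\kappa$-complete filter $\cG_0$ is contained in no measure. Then it has empty intersection, and $X=X(\cG_0)$ satisfies $H(X)=\upsilon X$ by Lemma \ref{system}. Let $\cA\subset U(X)$ with $|\cA|<\kappa$. For each $g\in\cA$, uniform continuity and the countable completeness of $\cG_0$ give $G_g\in\cG_0$ such that $(g(s,k))_k$ converges for all $s\in G_g$. Take $s\in\bigcap_{g\in\cA}G_g$. Then $(e_\cA(s,k))_k$ converges in $H_\cA$, while $\theta(s,k)\to\infty$. So $\cA$ does not determine $\theta$, and 3 fails.
\end{proof}

\begin{corollary}\label{uniform}
The following statements are equivalent:
\begin{enumerate}
\item $\m$ does not exist or is strongly compact;
\item for every uniform space $X$, the algebra $C(H(X))$ consists of the functions having a small factorization;
\item a uniform space $X$ satisfies $H(X)=\upsilon X$ if and only if every $f\in C(X)$ has a small factorization.
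\end{enumerate}
When they hold, a uniform space satisfies $H(X)=K(X)$ if and only if $1/g$ has a small factorization for every non-vanishing $g\in U(X)$.
\end{corollary}

\begin{proof}
If $\m$ exists, use Lemma \ref{factor} and Theorem \ref{compact} with $\kappa=\m$. Otherwise $U(X)$ is itself small, and all the statements hold.
\end{proof}

\subsection{Further considerations: uniform weight $\omega_1$}

Assume that $\m$ exists. In this subsection, a tree is a partially ordered set in which the predecessors of each element are well-ordered. Let $T$ be the disjoint union of all the trees without uncountable chains whose underlying set is an ordinal below $\m$. Then $|T|=\m$, and the levels $T_\xi$, $\xi<\omega_1$, are non-empty. As $T$ has no uncountable chain, the families
$$\cD_\xi=\big\{\{t\in T:t\ge s\}:s\in T_\xi\big\},\qquad\xi<\omega_1,$$
form a free system. Its space $X_T$ has a base of $\omega_1$ uniform partitions.

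We use two more known results. Two ultrafilters are \emph{isomorphic} if a bijection between a member of each carries one to the other.
\begin{itemize}
\item[(K)] (Kunen \cite{Kun}) If $V=L[U]$ for a normal measure $U$ on $\m$, every non-principal measure on $\m$ is isomorphic to a finite power of $U$.
\item[(R)] \cite[Theorem 9.2]{CN} If a map sends an ultrafilter $\nu$ to an isomorphic ultrafilter, it is injective on some member of $\nu$.
\end{itemize}

\begin{theorem}\label{omegaone}
The Bourbaki-complete space $X_T$ has the following properties:
\begin{enumerate}
\item the function $\theta$ has no small factorization;
\item if $\m$ is strongly compact, then $H(X_T)\ne K(X_T)$ and $H(X_T)\ne\upsilon X_T$;
\item if $V=L[U]$, then $H(X_T)=K(X_T)=\upsilon X_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $\cA\subset U(X_T)$ be small. For $g\in\cA$ and $j\in\omega$, choose a partition $\cW_{\xi_j,n_j}$ on whose members $g$ oscillates by at most $2^{-j}$, and put $\xi_g=\sup_j\xi_j<\omega_1$. If $t$ has height at least $\xi_g$, then $\bar g(t)=\lim_kg(t,k)$ exists, and $\bar g(t')=\bar g(t)$ for all $t'\ge t$. Put $\cA_\xi=\{g\in\cA:\xi_g\le\xi\}$ and
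$$\tau(t)=\big(\xi,(\bar g(t))_{g\in\cA_\xi}\big)\qquad(t\in T_\xi).$$
Order the small set $R=\tau(T)$ by declaring $(\xi,u)<(\eta,v)$ if $\xi<\eta$ and $u=v|_{\cA_\xi}$. Then $\tau$ is strictly increasing, and all chains of $R$ are well-ordered.

Suppose that $R$ has no uncountable chain. Then the set $\sigma R$ of its chains, ordered by end-extension, is a small tree without uncountable chains. So it is isomorphic to a summand of $T$, and $\tau$ yields a strictly increasing map $\psi:\sigma R\to R$. But Kurepa's recursion $r_\beta=\psi(\{r_\gamma:\gamma<\beta\})$, $\beta<\omega_1$, now produces a strictly increasing $\omega_1$-sequence in $R$, a contradiction.

Hence $R$ has an uncountable chain. The second coordinates of its members combine into a point $z\in\R^\cA$. For each finite subset of $\cA$ there is $t\in T$ with $\bar g(t)=z(g)$ for all $g$ in that subset. Therefore $z$ is adherent to $e_\cA(\{\theta\ge n\})$ for every $n$. By Lemma \ref{ext}, $\cA$ does not determine $\theta$.

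\smallskip
2. By 1 and Corollary \ref{uniform}, $\theta\notin C(H(X_T))$. Recall that $1/\theta$ is uniformly continuous.

\smallskip
3. By Lemma \ref{system}, it suffices to show that there is no thread. A thread would give measures $\nu_\xi$ on the levels $T_\xi$ such that, for $\eta<\xi$, the predecessor map $\pi_{\xi\eta}:T_\xi\to T_\eta$ sends $\nu_\xi$ to $\nu_\eta$. By (K), these measures fall into countably many isomorphism classes. Take an uncountable $L\subset\omega_1$ on which the class is constant, and let $\zeta=\min L$. By (R), for $\xi\in L$ the map $\pi_{\xi\zeta}$ is injective on some $A_\xi\in\nu_\xi$. The set
$$B_\xi=\{t\in A_\xi:\pi_{\xi\eta}(t)\in A_\eta\text{ for all }\eta\in L\cap\xi\}$$
belongs to $\nu_\xi$, so $\pi_{\xi\zeta}(B_\xi)\in\nu_\zeta$. By (M1) there is $s\in\bigcap_{\xi\in L}\pi_{\xi\zeta}(B_\xi)$. Pick $t_\xi\in B_\xi$ with $t_\xi\ge s$. For $\eta<\xi$ in $L$, both $t_\eta$ and $\pi_{\xi\eta}(t_\xi)$ belong to $A_\eta$ and project to $s$, so they are equal. Thus $\{t_\xi:\xi\in L\}$ is an uncountable chain of $T$, which is impossible.
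\end{proof}

The hypothesis of 3 is consistent relative to a measurable cardinal. By a theorem of Magidor \cite{Ma}, that of 2 is consistent relative to a strongly compact cardinal. Under the latter consistency assumption, then, the theory ZFC + ``$\m$ exists'' decides neither $H(X_T)=\upsilon X_T$ nor $H(X_T)=K(X_T)$.

\begin{thebibliography}{99}

\bibitem{BM} J. Bagaria and M. Magidor, \emph{On $\omega_1$-strongly compact cardinals}, J. Symb. Log. 79 (2014) 266--278.

\bibitem{CN} W. W. Comfort and S. Negrepontis, \emph{The Theory of Ultrafilters}, Springer, 1974.

\bibitem{GM17} M. I. Garrido and A. S. Mero\~no, \emph{The Samuel realcompactification of a metric space}, J. Math. Anal. Appl. 456 (2017) 1013--1039.

\bibitem{GM18} M. I. Garrido and A. S. Mero\~no, \emph{The Samuel realcompactification}, Topology Appl. 241 (2018) 150--161.

\bibitem{GM25} M. I. Garrido and A. S. Mero\~no, \emph{The product of two uniform realcompactifications}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. 119 (2025), article 121.

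\bibitem{He} J. Hejcman, \emph{Boundedness in uniform spaces and topological groups}, Czechoslovak Math. J. 9 (1959) 544--563.

\bibitem{Hu} M. Hu\v{s}ek, \emph{Variations of uniform completeness related to realcompactness}, Comment. Math. Univ. Carolin. 58 (2017) 501--518.

\bibitem{Je} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{Kun} K. Kunen, \emph{Some applications of iterated ultrapowers in set theory}, Ann. Math. Logic 1 (1970) 179--227.

\bibitem{Kur} G. Kurepa, \emph{Ensembles ordonn\'es et leurs sous-ensembles bien ordonn\'es}, C. R. Acad. Sci. Paris 242 (1956) 2202--2203.

\bibitem{Ma} M. Magidor, \emph{How large is the first strongly compact cardinal? or a study on identity crises}, Ann. Math. Logic 10 (1976) 33--57.

\bibitem{MS} D. A. Martin and J. R. Steel, \emph{A proof of projective determinacy}, J. Amer. Math. Soc. 2 (1989) 71--125.

\bibitem{Me} A. S. Mero\~no, \emph{Bourbaki-complete spaces and Samuel realcompactification}, PhD thesis, Universidad Complutense de Madrid, 2019; arXiv:2111.05975.

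\bibitem{Me19} A. S. Mero\~no, \emph{On the Baire space of $\omega_1$-strongly compact weight}, arXiv:1912.01084.

\bibitem{RR} G. D. Reynolds and M. D. Rice, \emph{Completeness and covering properties of uniform spaces}, Quart. J. Math. Oxford 29 (1978) 367--374.

\end{thebibliography}

\end{document}
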